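\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Splitting the Squares of Hook Representations by a Substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of M\'esz\'aros and Wolosz on the symmetric
and exterior squares of hook representations of symmetric groups. All
multiplicities are read off from one polynomial in $x$ and $y$, using its diagonal
coefficients and its value at $y=-x$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field of characteristic zero and an integer $n\geq1$. For a Young diagram
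$\lambda\vdash n$ we write $M^\lambda$ for the corresponding irreducible
representation of $\mathfrak S_n$. The permutation representation splits as
$V\oplus\mathbf 1$, where $V$ is the standard representation, and the exterior
powers $\Lambda^kV\cong M^{(n-k,1^k)}$ are the hook representations. A
\emph{double hook} is a diagram $(q,p,2^{d_2},1^{d_1})$ with $q\geq p\geq2$ and
$d_1,d_2\geq0$.

Remmel \cite{Remmel} decomposed $\Lambda^kV\otimes\Lambda^lV$ into irreducibles.
For $k=l$, M\'esz\'aros and Wolosz \cite{MW} found how the summands are shared
between the two parts of
$(\Lambda^kV)^{\otimes2}=\Sym^2(\Lambda^kV)\oplus\Lambda^2(\Lambda^kV)$.
Let $\sigma_k(\lambda)$ and $\alpha_k(\lambda)$ be the multiplicities of
$M^\lambda$ in the first and in the second part. Thus $\alpha_k(\lambda)=0$ means
that all copies of $M^\lambda$ lie in the symmetric square, and
$\sigma_k(\lambda)=0$ means that they all lie in the exterior square.

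We give a new proof of their result:

\begin{thm}[{\cite[Thm.~1.1]{MW}}]\label{thm:main}
Suppose that $M^\lambda$ occurs in $(\Lambda^kV)^{\otimes2}$.
\begin{itemize}
\item For a double hook $\lambda=(q,p,2^{d_2},1^{d_1})$ we have
  \begin{itemize}
  \item $\alpha_k(\lambda)=0$ when $d_1\equiv0\pmod4$,
  \item $\sigma_k(\lambda)=0$ when $d_1\equiv2\pmod4$,
  \item $\sigma_k(\lambda)=\alpha_k(\lambda)=1$ when $d_1$ is odd.
  \end{itemize}
\item For a hook $\lambda=(n-m,1^m)$, $0\leq m\leq n-1$, we have
  \begin{itemize}
  \item $\alpha_k(\lambda)=0$ when $m\equiv0,1\pmod4$,
  \item $\sigma_k(\lambda)=0$ when $m\equiv2,3\pmod4$.
  \end{itemize}
\end{itemize}
\end{thm}

The proof in \cite{MW}, the only earlier one we know of, applies Young symmetrizers
to colored tableaux. It handles even $d_1$ by explicit base cases and an induction
that tracks signs, and odd $d_1$ by a second induction that uses the branching rule
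and Remmel's theorem. Our proof needs no tableaux, base cases or induction, and it
does not assume Remmel's theorem. Beyond basic character theory, it uses only the
classical formulas of Frobenius, Pieri and Giambelli.

The ingredients have precedents. Proposition \ref{prop:product} is Remmel's theorem
in the generating function form used by Rosas \cite{Rosas}, who relies on Sergeev's
formula. Its double hook case is also an instance of the factorization of hook Schur
functions due to Berele and Regev \cite{BR}. We derive it from Giambelli's formula,
which has been applied to other Kronecker coefficients, e.g.\ in \cite{Campbell}.
Lemma \ref{lem:split} is a character version of the classical decomposition of
$\Sym^2\Lambda^k$ and $\Lambda^2\Lambda^k$ into two-column Schur functors
\cite[I.8, Ex.~9]{Mac}; for restrictions of such functors to $\mathfrak S_n$ see
\cite{Lee}. The class function $g\mapsto\chi(g^2)$ is a standard tool for splitting
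Kronecker squares \cite{BB}, and characteristic polynomials of permutations are used
for inner plethysms in \cite{Thibon}. Our contribution is to combine these ideas
into a direct proof of Theorem \ref{thm:main}.

\subsection{Example}

Take $n=6$ and $k=2$, so that $\Lambda^kV$ has dimension $10$. Writing $[\lambda]$
for $M^\lambda$, we have
\begin{align*}
\Sym^2(\Lambda^2V)&=[6]+[5,1]+[2,1^4]+2\,[4,2]+[3,3]+[2^3]+[3,2,1],\\
\Lambda^2(\Lambda^2V)&=[4,1^2]+[3,1^3]+[2^2,1^2]+[3,2,1],
\end{align*}
of dimensions $55$ and $45$. The only common summand is $[3,2,1]$, the only double
hook here with $d_1$ odd.

\subsection{Idea of the proof}

Let $F_\lambda(x,y)$ be the polynomial in which the coefficient of $x^ky^l$ is the
multiplicity of $M^\lambda$ in $\Lambda^kV\otimes\Lambda^lV$. Its diagonal
coefficients are the sums $\sigma_k(\lambda)+\alpha_k(\lambda)$. The identity
\[
\det(1+xg)\det(1-xg)=\det(1-x^2g^2)
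\]
shows that the coefficients of $F_\lambda(x,-x)$ are, up to sign, the differences
$\sigma_k(\lambda)-\alpha_k(\lambda)$. So everything is determined by $F_\lambda$,
and for a double hook this polynomial is a $2\times2$ determinant that factors.

\subsection{Explicit multiplicities}

The same computation gives all the multiplicities, recovering \cite[Cor.~1.2]{MW}.

\begin{cor}\label{cor:detailed}
The nonzero values of $\sigma_k(\lambda)$ (resp.\ $\alpha_k(\lambda)$) are exactly
the following.
\begin{itemize}
\item For a double hook $\lambda=(q,p,2^{d_2},1^{d_1})$, the value is
  \begin{itemize}
  \item $2$ when $d_1\equiv0$ (resp.\ $2$) modulo $4$ and $|2k+1-n|\leq q-p$,
  \item $1$ when $d_1\equiv0$ (resp.\ $2$) modulo $4$ and $|2k+1-n|=q-p+1$,
  \item $1$ when $d_1$ is odd and $|2k+1-n|\leq q-p$.
  \end{itemize}
\item For a hook $\lambda=(n-m,1^m)$, the value is $1$ when $m\equiv0,1$
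  (resp.\ $2,3$) modulo $4$ and $m\leq2\min(k,n-1-k)$.
\end{itemize}
\end{cor}

\subsection{Outline of the article}

Section \ref{sec:prelim} fixes notation and states the classical formulas that we
use. In Section \ref{sec:product} we compute $F_\lambda$. In Section \ref{sec:split}
we substitute $y=-x$ and deduce Theorem \ref{thm:main} and Corollary
\ref{cor:detailed}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Characters}

Let $\chi^\lambda$ be the character of $M^\lambda$, and let $\det(1+xg)$ denote the
determinant taken on $V$. Since $\det(1+xg)=\sum_k\tr(g\mid\Lambda^kV)\,x^k$,
orthogonality of characters gives
\begin{equation}\label{eq:F}
F_\lambda(x,y)=\frac1{n!}\sum_{g\in\mathfrak S_n}
\chi^\lambda(g)\det(1+xg)\det(1+yg).
\end{equation}
We use this notation for all nonempty diagrams at once, with $n=|\lambda|$.

\subsection{Two families of polynomials}

Put $z=xy$ and $w=(1+x)(1+y)$. For $i\geq0$ let
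\[
A_i=1+z+\dots+z^i,\qquad B_i=x^i+x^{i-1}y+\dots+y^i,
\]
and let $A_{-1}=B_{-1}=0$. From $B_i=(x^{i+1}-y^{i+1})/(x-y)$ we get, for $d\geq0$
and $i>j\geq0$,
\begin{gather}
wB_d=B_{d+1}+(1+z)B_d+zB_{d-1},\label{eq:wB}\\
B_{i-1}B_j-B_iB_{j-1}=z^jB_{i-j-1}.\label{eq:minor}
\end{gather}
Replacing $(x,y)$ by $(1,z)$ shows that Eq.~\ref{eq:minor} also holds with $A$ in
place of $B$.

\subsection{Symmetric functions}

Let $\mathsf p_r$, $\mathsf h_r$, $\mathsf e_r$ and $\mathsf s_\lambda$ be the power
sum, complete, elementary and Schur symmetric functions. The ring of symmetric
functions over $\mathbb Q$ is freely generated by the $\mathsf p_r$. The series
$H(u)=\sum_{r\geq0}\mathsf h_ru^r$ and $E(v)=\sum_{r\geq0}\mathsf e_rv^r$ satisfy
$H(u)=\exp\sum_{r\geq1}\mathsf p_ru^r/r$ and $E(v)=1/H(-v)$ \cite[I.2]{Mac}. We need
three formulas.

\emph{Frobenius} \cite[I.7]{Mac}. If $\mathsf p_g$ is the product of the
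$\mathsf p_r$ over the cycle lengths $r$ of $g$, then
\begin{equation}\label{eq:frobenius}
\mathsf s_\lambda=\frac1{n!}\sum_{g\in\mathfrak S_n}\chi^\lambda(g)\,\mathsf p_g.
\end{equation}

\emph{Pieri} \cite[I.5]{Mac}. For $a,b\geq1$ we have
$\mathsf h_a\mathsf e_b=\mathsf s_{(a,1^b)}+\mathsf s_{(a+1,1^{b-1})}$. Together
with $\mathsf h_a=\mathsf s_{(a)}$ and $\mathsf e_b=\mathsf s_{(1^b)}$, this says
that
\begin{equation}\label{eq:pieri}
H(u)E(v)-1=(u+v)\sum_{a,b\geq0}\mathsf s_{(a+1,1^b)}\,u^av^b.
\end{equation}

\emph{Giambelli} \cite[I.3, Ex.~9]{Mac}. If $\lambda$ has $r$ diagonal boxes, and
the $i$-th of them has $a_i$ boxes to its right and $b_i$ boxes below it, then
\begin{equation}\label{eq:giambelli}
\mathsf s_\lambda=\det\big(\mathsf s_{(a_i+1,1^{b_j})}\big)_{1\leq i,j\leq r}.
\end{equation}
The hooks are the diagrams with $r=1$, and the double hooks are those with $r=2$.

\section{Products of Two Hooks}\label{sec:product}

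The aim of this section is the following formula.

\begin{prop}\label{prop:product}
We have
\[
F_\lambda=\begin{cases}
A_aB_b+zA_{a-1}B_{b-1}&\text{for a hook }\lambda=(a+1,1^b),\\
w\,z^{p+d_2-1}A_{q-p}B_{d_1}&\text{for a double hook }\lambda=(q,p,2^{d_2},1^{d_1}),\\
0&\text{for all other }\lambda.
\end{cases}
\]
\end{prop}

For the proof, let $\varphi$ be the $\mathbb Q$-algebra homomorphism from symmetric
functions to $\mathbb Q[x,y]$ defined by
\[
\varphi(\mathsf p_r)=\big(1-(-x)^r\big)\big(1-(-y)^r\big)=1+z^r-(-x)^r-(-y)^r.
\]
On $V\oplus\mathbf 1$ the determinant of $1+xg$ is the product of $1-(-x)^r$ over
the cycle lengths $r$ of $g$. Hence $\varphi(\mathsf p_g)=w\det(1+xg)\det(1+yg)$,
and Eqs.~\ref{eq:F} and \ref{eq:frobenius} give
\begin{equation}\label{eq:phi}
\varphi(\mathsf s_\lambda)=wF_\lambda.
\end{equation}
It remains to apply $\varphi$ to the formulas of Pieri and Giambelli.

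\subsection{Hooks}

By the definition of $\varphi$,
\[
\varphi\big(H(u)\big)=\frac{(1+xu)(1+yu)}{(1-u)(1-zu)},\qquad
\varphi\big(E(v)\big)=\frac{(1+v)(1+zv)}{(1-xv)(1-yv)}.
\]
Multiplying out, we find
\begin{multline*}
(1+xu)(1+yu)(1+v)(1+zv)-(1-u)(1-zu)(1-xv)(1-yv)\\
=(1+z+x+y)\big(v(1+zu^2)+u(1+zv^2)\big)=w(u+v)(1+zuv).
\end{multline*}
So applying $\varphi$ to Eq.~\ref{eq:pieri} and cancelling $w(u+v)$ yields
\begin{align*}
\sum_{a,b\geq0}F_{(a+1,1^b)}\,u^av^b&=\frac{1+zuv}{(1-u)(1-zu)(1-xv)(1-yv)}\\
&=(1+zuv)\sum_{a,b\geq0}A_aB_b\,u^av^b.
\end{align*}
This is the first case of Proposition \ref{prop:product}.

\subsection{Double hooks and larger diagrams}

By Eqs.~\ref{eq:giambelli} and \ref{eq:phi} and the hook case,
\[
F_\lambda=w^{r-1}\det\left[
\begin{pmatrix}zA_{a_1-1}&A_{a_1}\\ \vdots&\vdots\\ zA_{a_r-1}&A_{a_r}\end{pmatrix}
\begin{pmatrix}B_{b_1-1}&\cdots&B_{b_r-1}\\ B_{b_1}&\cdots&B_{b_r}\end{pmatrix}
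\right].
\]
The product has rank at most $2$, so $F_\lambda=0$ for $r\geq3$. For $r=2$ both
factors are square, and Eq.~\ref{eq:minor} evaluates their determinants:
\[
F_\lambda=w\cdot z^{a_2+1}A_{a_1-a_2-1}\cdot z^{b_2}B_{b_1-b_2-1}.
\]
The double hook $(q,p,2^{d_2},1^{d_1})$ has $(a_1,a_2)=(q-1,p-2)$ and
$(b_1,b_2)=(d_1+d_2+1,d_2)$. Proposition \ref{prop:product} follows.\qed

\section{Splitting the Square}\label{sec:split}

We now pass from $F_\lambda$ to the multiplicities $\sigma_k=\sigma_k(\lambda)$ and
$\alpha_k=\alpha_k(\lambda)$. This is the step that produces the residues modulo $4$.

\subsection{The substitution $y=-x$}

\begin{lem}[Splitting Lemma]\label{lem:split}
If $F_\lambda=\sum_{d\geq0}C_d(z)B_d$ for some one-variable polynomials $C_d$, then
\[
\sum_k\sigma_kz^k=\sum_{d\equiv0\ (\mathrm{mod}\,4)}z^{d/2}C_d(z),\qquad
\sum_k\alpha_kz^k=\sum_{d\equiv2\ (\mathrm{mod}\,4)}z^{d/2}C_d(z).
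\]
\end{lem}

\begin{proof}
The coefficient of $x^ky^k$ in $F_\lambda$ is $\sigma_k+\alpha_k$. The polynomial
$B_d$ has no monomial with equal exponents if $d$ is odd, and exactly one, namely
$z^{d/2}$, if $d$ is even. Therefore
\begin{equation}\label{eq:sum}
\sum_k(\sigma_k+\alpha_k)z^k=\sum_{d\text{ even}}z^{d/2}C_d(z).
\end{equation}

Now set $y=-x$, so that $z=-x^2$. Then
\[
\det(1+xg)\det(1+yg)=\det(1+zg^2)=\sum_k\tr(g^2\mid\Lambda^kV)\,z^k.
\]
For any representation $N$ we have
$\tr(g^2\mid N)=\tr(g\mid\Sym^2N)-\tr(g\mid\Lambda^2N)$, so by Eq.~\ref{eq:F} the
polynomial $F_\lambda$ becomes $\sum_k(\sigma_k-\alpha_k)z^k$. On the other hand,
$B_d$ becomes $0$ if $d$ is odd, and $x^d=(-z)^{d/2}$ if $d$ is even. Therefore
\begin{equation}\label{eq:difference}
\sum_k(\sigma_k-\alpha_k)z^k=\sum_{d\text{ even}}(-1)^{d/2}z^{d/2}C_d(z).
\end{equation}
Both Eq.~\ref{eq:sum} and Eq.~\ref{eq:difference} are identities of polynomials in
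$z$. Adding and subtracting them proves the lemma.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We apply Lemma \ref{lem:split} to the formulas of Proposition \ref{prop:product}.

For a hook $\lambda=(n-m,1^m)$ only $B_m$ and $B_{m-1}$ can occur, and the even one
of the two indices is $2\lfloor m/2\rfloor$. Hence all $\alpha_k$ vanish if
$m\equiv0,1\pmod4$, and all $\sigma_k$ vanish if $m\equiv2,3\pmod4$.

For a double hook, Eq.~\ref{eq:wB} gives
\[
F_\lambda=z^{p+d_2-1}A_{q-p}\big(B_{d_1+1}+(1+z)B_{d_1}+zB_{d_1-1}\big).
\]
If $d_1$ is even, then it is the only even index. Hence all $\alpha_k$ vanish if
$d_1\equiv0\pmod4$, and all $\sigma_k$ vanish if $d_1\equiv2\pmod4$. If $d_1$ is
odd, then the even indices are $d_1+1$ and $d_1-1$. One is congruent to $0$ and the
other to $2$ modulo $4$, and they contribute the same polynomial:
\begin{equation}\label{eq:odd}
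\sum_k\sigma_kz^k=\sum_k\alpha_kz^k=z^{p+d_2+(d_1-1)/2}A_{q-p}.
\end{equation}
Its coefficients are $0$ or $1$, so $\sigma_k=\alpha_k=1$ whenever $M^\lambda$
occurs in $(\Lambda^kV)^{\otimes2}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:detailed}]
By Proposition \ref{prop:product} only hooks and double hooks occur. For a hook, the
polynomial in Eq.~\ref{eq:sum} is $z^{m/2}A_{n-m-1}$ if $m$ is even and
$z^{(m+1)/2}A_{n-m-2}$ if $m$ is odd. In both cases it is the sum of the $z^k$ with
$m/2\leq k\leq n-1-m/2$.

For a double hook we use $n=q+p+2d_2+d_1$. If $d_1$ is odd, then the polynomial in
Eq.~\ref{eq:odd} is the sum of the $z^k$ with $|2k+1-n|\leq q-p$. If $d_1$ is even,
then the polynomial in Eq.~\ref{eq:sum} is
\[
z^{(n-q+p)/2-1}\,(1+2z+\dots+2z^{q-p}+z^{q-p+1}),
\]
whose two extreme exponents are the solutions of $|2k+1-n|=q-p+1$. For hooks and for
even $d_1$, Theorem \ref{thm:main} tells which of the two squares contains these
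summands.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BR}
A.~Berele and A.~Regev, \emph{Hook Young diagrams with applications to combinatorics
and to representations of Lie superalgebras}, Adv. Math. \textbf{64} (1987), 118--175.

\bibitem{BB}
C.~Bessenrodt and C.~Bowman, \emph{Splitting Kronecker squares, 2-decomposition
numbers, Catalan combinatorics, and the Saxl conjecture}, Algebr. Comb. \textbf{6}
(2023), 863--899.

\bibitem{Campbell}
J.~M.~Campbell, \emph{Kronecker coefficients via the Giambelli identity for Schur
functions}, arXiv:2604.23286.

\bibitem{Lee}
M.~Lee, \emph{Restriction coefficients for partitions with at most three columns},
arXiv:2506.11837.

\bibitem{Mac}
I.~G.~Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford
University Press, 1995.

\bibitem{MW}
Sz.~M\'esz\'aros and J.~Wolosz, \emph{Symmetric and exterior squares of hook
representations}, arXiv:1909.07489.

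\bibitem{Remmel}
J.~B.~Remmel, \emph{A formula for the Kronecker products of Schur functions of hook
shapes}, J. Algebra \textbf{120} (1989), 100--118.

\bibitem{Rosas}
M.~H.~Rosas, \emph{The Kronecker product of Schur functions indexed by two-row shapes
or hook shapes}, J. Algebraic Combin. \textbf{14} (2001), 153--173.

\bibitem{Thibon}
J.-Y.~Thibon, \emph{Stability properties of inner plethysms (lecture notes)},
arXiv:2307.07430.

\end{thebibliography}

\end{document}
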